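\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}

\title{Recognizing Strongly Hyperbolic and Co-Bipartite\\ Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a unit disk graph if its vertices can be placed in the plane so that two vertices are adjacent exactly when their distance is at most a threshold $R$. Recognizing such graphs is complete for the existential theory of the reals ($\ER$) in both the Euclidean and the hyperbolic plane. We settle the complexity of two subclasses that the known reductions do not reach.
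\begin{itemize}
\item A hyperbolic unit disk graph is \emph{strongly hyperbolic} if its vertices can be placed inside one disk of radius $R$, as they are in a hyperbolic random graph. We show that recognizing these graphs is $\ER$-complete. It is also $\ER$-hard to decide whether the hyperbolic random graph model can generate a given sparse graph, and to approximate the maximum likelihood of a hyperbolic embedding, taken over positions and temperature, within a factor $2^{n^{2-\gamma}}$ for any fixed $\gamma>0$.
\item In the Euclidean plane, we show that recognition remains $\ER$-complete for \emph{co-bipartite} graphs, that is, for graphs whose vertex set is the union of two cliques.
\end{itemize}
Earlier reductions obtain an exact straight line as the bisector of two disks that face each other. Our graphs have no such pairs, so a line has to be encoded by circles that all bend the same way. The main step is a gadget of four circles per line, which guarantees that the error caused by curvature is smaller than the slack present in the representation, however small that slack is.
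\end{abstract}

\section{Introduction}

\textsc{Unit Disk Graph Recognition} asks whether the vertices of a given graph can be mapped to points of the plane so that the edges are exactly the pairs at distance at most some threshold $R$. Breu and Kirkpatrick~\cite{BK98} proved that the problem is NP-hard. By the work of McDiarmid and M\"uller~\cite{MM13} and Kang and M\"uller~\cite{KM12}, it is complete for $\ER$, the class of problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities has a real solution. This class lies between NP and PSPACE~\cite{Canny88}; see~\cite{SCM24} for a survey.

The same definition makes sense in the hyperbolic plane, where the value of $R$ matters. The most studied setting is the \emph{hyperbolic random graph} model of Krioukov et al.~\cite{KPKVB10,GPP12}. It places $n$ random points in a disk of radius $R=2\ln n+C$ and joins the pairs at distance at most $R$. The resulting graphs have the heavy-tailed degrees and the high clustering seen in many real networks. Bl\"asius, Friedrich, Katzmann and Stephan~\cite{BFKS23} introduced the corresponding graph class: a graph is a \emph{strongly hyperbolic unit disk graph} if it has a hyperbolic representation inside a disk whose radius equals the threshold.

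Recognizing this class is the exact version of a task that is routinely solved by heuristics. Given a network, one looks for the hyperbolic coordinates under which the model is most likely to produce it~\cite{BPK10,BFKL18,GASB19}. This task has been described as NP-hard~\cite{GASB19}, but we know of no proof for the model in question. The closest result is due to Bieker, Bl\"asius, Dohse and Jungeblut~\cite{BBDJ23}, who showed that recognition is $\ER$-complete when the points may lie anywhere in the hyperbolic plane.

There is a similar gap in the Euclidean plane. A graph is \emph{co-bipartite} if its vertices can be partitioned into two cliques. Co-bipartite unit disk graphs underlie the maximum clique algorithm of Clark, Colbourn and Johnson~\cite{CCJ90}. Atminas and Zamaraev~\cite{AZ18} showed that their structure is very restricted. For example, the complement of such a graph has no edge-asteroid triple and no induced cycle of length at least eight. As a step towards a full description of the class, they characterized its members in which the edges between the two cliques contain no $4$-cycle. To our knowledge, neither a polynomial algorithm nor NP-hardness was known for recognizing either of the two classes.

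\begin{question}\label{q:main}
What is the complexity of recognizing strongly hyperbolic unit disk graphs, and of recognizing co-bipartite Euclidean unit disk graphs?
\end{question}

\subsection{Our contribution.}

We answer both parts of Question~\ref{q:main} with one reduction. It starts from the $\ER$-complete problem of deciding whether a simple pseudoline arrangement is stretchable.

\begin{theorem}\label{thm:reduction}
Given a simple pseudoline arrangement $\cA$, one can compute in polynomial time a co-bipartite graph $G$ with the following properties.
\begin{enumerate}
\item[(i)] If $\cA$ is stretchable, then $G$ has a Euclidean representation, and for every $R>0$ it has a strongly hyperbolic representation with threshold $R$.
\item[(ii)] If $\cA$ is not stretchable, then $G$ has no hyperbolic representation with any threshold.
\end{enumerate}
\end{theorem}

\paragraph{The hyperbolic plane.} Our main result follows from Theorem~\ref{thm:reduction}.

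\begin{theorem}\label{thm:hyperbolic}
Recognizing strongly hyperbolic unit disk graphs is $\ER$-complete. The problem remains $\ER$-hard if the threshold is prescribed to be any positive function of the number of vertices.
\end{theorem}

The reduction also applies to the random model and to its version with a temperature. Both are defined in Section~\ref{sec:random}.

\begin{theorem}\label{thm:random}
The following problems are $\ER$-hard.
\begin{enumerate}
\item[(i)] For any fixed parameters of the hyperbolic random graph model, decide whether a given graph with $n$ vertices and $O(n)$ edges has positive probability.
\item[(ii)] For any fixed $\gamma>0$, distinguish $n$-vertex graphs with $L^*=1$ from those with $L^*\le 2^{-n^{2-\gamma}}$. Here $L^*$ is the supremum of the likelihood over all positions, thresholds and temperatures.
\end{enumerate}
\end{theorem}

We outline the proof of Theorem~\ref{thm:reduction}. The reductions in~\cite{MM13,KM12,BBDJ23} use one vertex for each cell of the arrangement and two vertices for each pseudoline, one adjacent to the cells on either side. The bisector of these two vertices is a straight line that separates the cells correctly. The resulting graph consists of three cliques, and in the intended representation the two vertices of a pseudoline are at distance almost $2R$. We keep only the vertices on one side. A representation then separates the cells by circles, and it is no longer clear that it says anything about lines.

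Our first step is to control the large-scale shape of a representation. We take constantly many copies of a graph and join them completely. We show that in every representation, one copy is squeezed into two small clusters at distance about $R$. Working on a rescaled hyperboloid makes all constants independent of $R$.

In such a copy the circles are close to lines. This is not enough, because the realizations of an arrangement may leave only a doubly exponentially small margin~\cite{MM13}. Our second step therefore encodes each pseudoline by four circles, whose directions are forced to appear in a given order. The first and the last circle both separate the cells as the pseudoline does, so the angle between them is slack that we may spend. The two middle circles pass on opposite sides of the whole set of cells. This bounds the extent of that set, and with it the effect of curvature, in terms of the same angle. Comparing the two bounds shows that all circles can be straightened simultaneously.

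\paragraph{The Euclidean plane.} Every Euclidean unit disk graph is also a hyperbolic one~\cite{BFKS23}, so Theorem~\ref{thm:reduction} gives the following as well.

\begin{theorem}\label{thm:euclidean}
Recognizing co-bipartite Euclidean unit disk graphs is $\ER$-complete.
\end{theorem}

In particular, unless $\mathrm{NP}=\ER$, the characterization in~\cite{AZ18} has no extension to the whole class that yields membership certificates checkable in polynomial time.

\subsection{Further related work.}

Breu's thesis~\cite{Breu96} studies subclasses of unit disk graphs defined by constraints on the positions of the vertices. Bertschinger et al.~\cite{BEKMW23} proved that recognizing hypergraphs defined by points and unit disks is $\ER$-complete. Their problem does not restrict the distances between disks, so disks on opposite sides of a line are available. Miltzow and Schmiermann~\cite{MS21} deal with curved constraints in a general setting, using Taylor approximation and variables that are forced to be doubly exponentially small. Our reduction does not need to construct small numbers. Recent structural results on hyperbolic unit disk graphs can be found in~\cite{BDHM26}.

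\section{Preliminaries}

\paragraph{Representations.} A \emph{Euclidean} or \emph{hyperbolic representation} of a graph with \emph{threshold} $R>0$ maps its vertices to points of the respective plane so that distinct vertices are adjacent if and only if their images are at distance at most $R$. The map need not be injective, and we identify each vertex with its image. A hyperbolic representation is \emph{strongly hyperbolic} if its image lies in a closed disk of radius $R$. A representation is \emph{strict} if no two vertices are at distance exactly $R$.

\paragraph{Point--line graphs.} Every co-bipartite graph below comes with a partition into two cliques, the \emph{point side} $P$ and the \emph{line side} $U$. It is a \emph{point--line graph} if we can assign a point of $\R^2$ to each $p\in P$ and a non-vertical line to each $u\in U$, so that $p$ lies strictly above $u$ when they are adjacent and strictly below $u$ otherwise. A \emph{square} is a tuple $(p,p';u,u')$ with $p,p'\in P$ and $u,u'\in U$ such that $pu$ and $p'u'$ are edges while $pu'$ and $p'u$ are not.

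\paragraph{The rescaled hyperboloid.} We write $x(p),y(p),t(p)$ for the coordinates of $p\in\R^3$ and $|p|$ for its Euclidean norm. We also set
\[
\|p\|=\max\{|x(p)|,|y(p)|\},\qquad \ip pq=x(p)x(q)+y(p)y(q)-t(p)t(q).
\]
Note that $|\ip pq|\le |p|\,|q|$. For a threshold $R$, let $\rho=1/(2\sinh(R/2))$. We model the hyperbolic plane by the surface
\[
S_\rho=\bigl\{(x,y,t): t=\sqrt{\rho^2+x^2+y^2}\bigr\},\qquad \cosh\dist(p,q)=-\ip pq/\rho^2 .
\]
This is the usual hyperboloid model scaled by $\rho$. For $p,q\in S_\rho$, define
\begin{align*}
\sigma(p,q)&=\ip{p-q}{p-q}=-2\rho^2-2\ip pq=\frac{\sinh^2(\dist(p,q)/2)}{\sinh^2(R/2)},\\
f(p,q)&=\tfrac12\bigl(1-\sigma(p,q)\bigr)=\ip pq+\rho^2+\tfrac12 .
\end{align*}
Both functions are invariant under isometries. Two vertices are adjacent if and only if $\sigma\le1$, or equivalently $f\ge0$. \emph{The constants hidden in $O(\cdot)$ in our geometric estimates are absolute. In particular, they do not depend on $\rho$.}

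For $p,p'\in S_\rho$ we have $\ip{p'-p}{p'+p}=0$. Hence
\begin{equation}\label{eq:diff}
f(p',u)-f(p,u)=\ip{p'-p}{u}=\bigl\langle p'-p,\;u-\tfrac{p+p'}2\bigr\rangle ,
\end{equation}
where the second equality holds for every $u\in\R^3$. The identity $\ip zz-\ip{z'}{z'}=\ip{z-z'}{z+z'}$ gives
\begin{equation}\label{eq:lip}
|\sigma(p,q)-\sigma(p',q')|\le\bigl(|p-p'|+|q-q'|\bigr)\bigl(|p-q|+|p'-q'|\bigr).
\end{equation}
A \emph{chord} is the difference of two points of $S_\rho$. On $S_\rho$, the coordinate $t$ is a $1$-Lipschitz function of $(x,y)$. So every chord $d$ satisfies
\begin{equation}\label{eq:chord}
|t(d)|\le\sqrt2\,\|d\|\qquad\text{and}\qquad |d|\le2\|d\|.
\end{equation}

\paragraph{Standard position.} Any two distinct points $a,b\in S_\rho$ can be moved by an isometry to $a=(0,-h,t_h)$ and $b=(0,h,t_h)$, where $h>0$, $4h^2=\sigma(a,b)$ and $t_h=\sqrt{\rho^2+h^2}$. We call this the \emph{standard position} of $(a,b)$. In this position, every $p\in S_\rho$ satisfies
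\begin{align}
\sigma(p,a)-\sigma(p,b)&=4h\,y(p),\label{eq:minus}\\
\sigma(p,a)+\sigma(p,b)&=4\bigl(t_h\,t(p)-\rho^2\bigr)=4h^2+4t_h\bigl(t(p)-t_h\bigr).\label{eq:plus}
\end{align}
The points obtained for $h=\frac12$ are at distance exactly $R$. We call them the \emph{poles}, and denote them by $p^\circ=(0,-\frac12,t_{1/2})$ and $u^\circ=(0,\frac12,t_{1/2})$.

\subsection{Pseudoline arrangements.}

A \emph{simple pseudoline arrangement} consists of the graphs of $m$ continuous functions $\R\to\R$, such that any two meet exactly once and cross there, and no three share a point. We number them from bottom to top at the far right. Each cell has a sign vector in $\{+,-\}^m$, whose $j$th entry is $+$ if the cell lies above pseudoline $j$. The arrangement is specified by the set $Q$ of these sign vectors, which has size $1+\binom{m+1}2$. Let $Q_j^+$ and $Q_j^-$ be the sets of vectors in $Q$ whose $j$th entry is $+$ and $-$, respectively. The arrangement is \emph{stretchable} if $Q$ is the set of sign vectors of the cells of some arrangement of $m$ oriented straight lines.

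\begin{theorem}[Mn\"ev~\cite{Mnev88}, Shor~\cite{Shor91}; see also~\cite{MM13}]\label{thm:mnev}
Deciding whether a simple pseudoline arrangement is stretchable is $\ER$-complete.
\end{theorem}

We need two standard reformulations. The lemma marked $\star$ is proved in the appendix.

\begin{lemma}[$\star$]\label{lem:stretch}
For a simple pseudoline arrangement, the following are equivalent.
\begin{enumerate}
\item[(a)] The arrangement is stretchable.
\item[(b)] There are a map $\pi\colon Q\to\R^2$ and non-vertical lines $\lambda_1,\dots,\lambda_m$ of strictly increasing slope such that, for each $j$, the set $\pi(Q_j^+)$ lies strictly above $\lambda_j$ and $\pi(Q_j^-)$ lies strictly below it.
\item[(c)] There is a map $\pi\colon Q\to\R^2$ such that, for each $j$, some line strictly separates $\pi(Q_j^+)$ from $\pi(Q_j^-)$.
\end{enumerate}
\end{lemma}

\section{Structural properties of co-bipartite representations}

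\subsection{Representing point--line graphs.}

Near two points at distance $R$, adjacency resembles the relation between a point and a line. Versions of this observation are used in~\cite{MM13,AZ18}.

\begin{lemma}\label{lem:represent}
Let $G$ be a point--line graph and let $R>0$. In both the Euclidean and the hyperbolic plane, $G$ has strict representations with threshold $R$ in which $P$ and $U$ lie arbitrarily close to two fixed points at distance $R$. In particular, $G$ has a strict strongly hyperbolic representation with threshold $R$.
\end{lemma}

\begin{proof}
Consider $S_\rho$ with coordinates $(x,y)$. The function $g=f(\cdot,u^\circ)$ vanishes at $p^\circ$, where its partial derivative in $y$ is $1$. Thus $(x,g)$ are local coordinates near $p^\circ$. The reflection $x\mapsto-x$ preserves $g$, $y$ and $t$, so in these coordinates $y$ and $t$ are smooth and even in $x$. They therefore differ from their values at $p^\circ$ by $O(x^2+|g|)$. The same holds near $u^\circ$ for the coordinates $(x,f(p^\circ,\cdot))$.

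Let $\mu>0$ be small. We map a vertex with point $(a,b)$ to the point $p$ near $p^\circ$, and a vertex with line $y=sx+c$ to the point $u$ near $u^\circ$, where
\[
x(p)=\mu a,\quad f(p,u^\circ)=\mu^2b,\qquad x(u)=-\mu s,\quad f(p^\circ,u)=-\mu^2c .
\]
Since $f(p^\circ,u^\circ)=0$, as $\mu\to0$ we obtain
\[
f(p,u)=f(p,u^\circ)+f(p^\circ,u)+\ip{p-p^\circ}{u-u^\circ}=\mu^2(b-sa-c)+o(\mu^2).
\]
For small $\mu$, this is positive if the point lies above the line and negative if it lies below. Distances within $P$ and within $U$ tend to $0$, so we have a strict representation. The distance from each vertex to the midpoint of the poles tends to $R/2$, so the representation is strongly hyperbolic.

In the Euclidean plane we may assume $R=1$. The same argument applies with poles $(0,\mp\frac12)$, the standard inner product, and $f(p,u)=\frac12(1-|p-u|^2)$.
\end{proof}

\subsection{Focused representations.}

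\begin{definition}
Let $0<\eps\le10^{-3}$. A representation of a co-bipartite graph on $S_\rho$ is \emph{$\eps$-focused} if $|p-p^\circ|\le\eps$ for all $p\in P$ and $|u-u^\circ|\le\eps$ for all $u\in U$. A vector $e\in\R^3$ is \emph{$\eps$-flat} if $|y(e)|+|t(e)|\le11\eps\,|x(e)|$.
\end{definition}

Part~(c) of the next lemma is a quantitative form of the fact that an induced $4$-cycle is represented by a convex quadrilateral~\cite{AZ18}.

\begin{lemma}\label{lem:estimates}
Consider an $\eps$-focused representation.
\begin{enumerate}
\item[(a)] If $d$ is the difference of two vertices of $P$ and $v\in\R^3$ satisfies $|v-u^\circ|\le\eps$, then $|\ip dv-y(d)|\le4\eps\|d\|$. If $e$ is the difference of two vertices of $U$ and $|v-p^\circ|\le\eps$, then $|\ip ev+y(e)|\le4\eps\|e\|$.
\item[(b)] If $d$ is a chord with $\|d\|=|x(d)|$ and $e$ is $\eps$-flat, then $\ip de=\kappa\,x(d)x(e)$ for some $\kappa\ge\frac12$.
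\item[(c)] If $(p,p';u,u')$ is a square, then $p'-p$ and $u'-u$ are $\eps$-flat, and $x(p'-p)\,x(u'-u)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $d=p'-p$. The vector $v-\frac{p+p'}2$ is within distance $2\eps$ of $u^\circ-p^\circ=(0,1,0)$. The first statement now follows from \eqref{eq:diff} and \eqref{eq:chord}. The second is symmetric.

(b) By \eqref{eq:chord}, we have $|\ip de-x(d)x(e)|\le\sqrt2\,|x(d)|\cdot11\eps\,|x(e)|$.

(c) Let $d=p'-p$ and $e=u'-u$. By \eqref{eq:diff}, the adjacencies of the square give $\ip du<0<\ip d{u'}$. Part~(a) yields $|y(d)|\le4\eps\|d\|$, and so $\|d\|=|x(d)|$. From $\ip d{p+p'}=0$ we get
\[
t(d)\,t(p+p')=x(d)\,x(p+p')+y(d)\,y(p+p').
\]
Here $|x(p+p')|\le2\eps$ and $t(p+p')\ge|y(p+p')|\ge1-2\eps$. Thus $|t(d)|\le3\eps|x(d)|+|y(d)|\le7\eps|x(d)|$, and $d$ is $\eps$-flat. By symmetry, so is $e$. Finally, $\ip de>0$, so part~(b) gives $x(d)x(e)>0$.
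\end{proof}

\subsection{Forcing a focused copy.}

Let $H$ be a co-bipartite graph. We form $H^+$ by adding a vertex $a$ to the point side and a vertex $b$ to the line side, where $a$ has no neighbor on the line side and $b$ has no neighbor on the point side. In particular, $a$ and $b$ are not adjacent. The graph $J_N(H)$ consists of $N$ disjoint copies of $H^+$ together with all edges between different copies. It is co-bipartite, and its sides are the unions of the sides of the copies. We write $a_i,b_i$ for the added vertices of copy~$i$.

\begin{lemma}\label{lem:join}
If $H$ is a point--line graph, then so is $J_N(H)$.
\end{lemma}

\begin{proof}
To realize $H^+$, add a line above all points, and then a point below all lines. For copy~$i$, apply the map $(x,y)\mapsto(\mu x,\mu^2y)$ with $\mu>0$, followed by $(x,y)\mapsto(x+i,\,y+2ix+i^2)$. Both maps preserve the relation of lying above a line. As $\mu\to0$, the points of copy $i$ tend to $(i,i^2)$, and its lines tend to the tangent of the parabola $y=x^2$ at that point. A point of the parabola lies strictly above the tangent at any other point. So for small $\mu$, each point lies above all lines of the other copies.
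\end{proof}

For the converse direction, we first confine the vertices to a region whose size does not depend on $\rho$. Let
\[
Z=\{(x,y,t): x^2+y^2\le1,\ \rho\le t\le\rho+1\}.
\]
This cylinder has diameter less than $3$ and contains both poles.

\begin{lemma}\label{lem:lens}
If two non-adjacent vertices $a,b$ are in standard position, then all their common neighbors lie in $Z$.
\end{lemma}

\begin{proof}
We have $h>\frac12$. Let $p$ be a common neighbor and set $r=\sqrt{x(p)^2+y(p)^2}$. The Cauchy--Schwarz inequality gives $t_h\,t(p)\ge\rho^2+hr$. By \eqref{eq:plus}, we get $4hr\le2$, so $r<1$. Also $\rho\le t(p)\le\rho+r$.
\end{proof}

\begin{lemma}[Focusing]\label{lem:focus}
There is an absolute constant $N$ such that, for every co-bipartite graph $H$, the following holds. If $J_N(H)$ has a representation on $S_\rho$, then $H$ has a $10^{-3}$-focused representation on $S_\rho$.
\end{lemma}

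\begin{proof}
Let $\theta>0$ be a sufficiently small absolute constant. We show that if $N$ is large enough in terms of $\theta$, then some copy of $H$ is $O(\theta)$-focused after an isometry.

\smallskip\noindent\emph{Step 1: four similar pairs.}
Put $(a_N,b_N)$ in standard position. By Lemma~\ref{lem:lens}, all $a_i,b_i$ with $i<N$ lie in $Z$, which can be partitioned into $O(\theta^{-3})$ sets of diameter at most $\theta$. For a suitable $N=O(\theta^{-6})$, the pigeonhole principle gives four indices, say $1,2,3,4$, with $|a_i-a_j|\le\theta$ and $|b_i-b_j|\le\theta$ for all $i,j\le4$. By \eqref{eq:lip}, the sixteen numbers $\sigma(a_i,b_j)$ differ from each other by $O(\theta)$. Since $\sigma(a_1,b_2)\le1<\sigma(a_1,b_1)$, we conclude that
\begin{equation}\label{eq:similar}
\sigma(a_i,b_j)=1+O(\theta),\qquad 0\le\sigma(a_i,a_j)\le\theta^2,\qquad 0\le\sigma(b_i,b_j)\le\theta^2
\end{equation}
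for all $i,j\le4$. These statements are invariant under isometries.

\smallskip\noindent\emph{Step 2: moving the pairs to the poles.}
Now put $(a_4,b_4)$ in standard position, so that $h=\frac12+O(\theta)$. By Lemma~\ref{lem:lens}, copies $1,2,3$ lie in $Z$. Let $i\le3$. From \eqref{eq:minus} and \eqref{eq:similar} we get $y(a_i)=-\frac12+O(\theta)$. From \eqref{eq:plus}, \eqref{eq:similar} and $t_h\ge\frac12$ we get $t(a_i)=t_h+O(\theta)$. Consequently,
\[
x(a_i)^2\le\sigma(a_i,a_4)+(t(a_i)-t_h)^2=O(\theta^2).
\]
As $|t_h-t_{1/2}|\le h-\frac12$, it follows that $|a_i-p^\circ|=O(\theta)$. In the same way, $|b_i-u^\circ|=O(\theta)$.

The subgraph on these six vertices is therefore $O(\theta)$-focused. For distinct $i,j\le3$, the tuple $(a_i,a_j;b_j,b_i)$ is a square. By Lemma~\ref{lem:estimates}(c), the vectors $a_j-a_i$ and $b_j-b_i$ are $O(\theta)$-flat, and their $x$-coordinates are nonzero and have opposite signs. After renumbering the three copies, we have
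\[
x(b_1)<x(b_2)<x(b_3)\qquad\text{and}\qquad x(a_1)>x(a_2)>x(a_3).
\]

\smallskip\noindent\emph{Step 3: the middle copy is focused.}
Let $p$ be a vertex on the point side of copy $2$. It is adjacent to $b_1$ and $b_3$, but not to $b_2$. For $i\in\{1,3\}$, equation \eqref{eq:diff}, the flatness of $b_i-b_2$, and $p\in Z$ give
\[
0<\bigl\langle b_i-b_2,\;p-\tfrac{b_i+b_2}2\bigr\rangle=x(b_i-b_2)\bigl(x(p)+O(\theta)\bigr).
\]
The factor $x(b_i-b_2)$ takes both signs, so $x(p)=O(\theta)$.

Next, we have $\sigma(p,b_1)\le1<\sigma(p,b_2)$ and $\sigma(p,a_1)\le1$. By \eqref{eq:lip}, this implies $\sigma(p,u^\circ)=1+O(\theta)$ and $\sigma(p,p^\circ)\le1+O(\theta)$. Applying \eqref{eq:minus} to the poles gives $y(p)\le O(\theta)$. Let $\bar p$ be the point of $S_\rho$ with $x(\bar p)=0$ and $y(\bar p)=\min\{y(p),0\}$. Then $|p-\bar p|=O(\theta)$, and so $f(\bar p,u^\circ)=O(\theta)$ by \eqref{eq:lip}. Along the curve $x=0$ of $S_\rho$, the function $f(\cdot,u^\circ)$ equals
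\[
\tfrac y2-t_{1/2}\sqrt{\rho^2+y^2}+\rho^2+\tfrac12 .
\]
It vanishes at $y=-\frac12$, and its derivative is at least $\frac12$ for all $y\le0$. Hence $y(\bar p)=-\frac12+O(\theta)$, and therefore $|p-p^\circ|=O(\theta)$.

The same argument, with the two sides exchanged and $y$ replaced by $-y$, shows that the line side of copy $2$ lies within distance $O(\theta)$ of $u^\circ$. It remains to choose $\theta$ so that all these distances are at most $10^{-3}$.
\end{proof}

\section{Hardness of recognition in the hyperbolic plane}

\subsection{The graph of an arrangement.}

Let $\cA$ be a simple arrangement of $m$ pseudolines, with set of sign vectors $Q$.

\begin{definition}\label{def:H}
The line side of the co-bipartite graph $H_\cA$ consists of $4m$ vertices
\[
(\ell_1,\dots,\ell_{4m})=(u_1,v_1,v_1',u_1',\;\dots,\;u_m,v_m,v_m',u_m').
\]
Its point side consists of the set $Q$ and of vertices $r_k,r_k'$ for $1\le k<4m$. The edges between the two sides are as follows.
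\begin{enumerate}
\item The neighbors of $u_j$ in $Q$ are the elements of $Q_j^+$, and so are those of $u_j'$.
\item The vertex $v_j$ is adjacent to all of $Q$, and $v_j'$ is adjacent to none of $Q$.
\item The vertex $r_k$ is adjacent to $\ell_i$ exactly when $i\le k$. The vertex $r_k'$ is adjacent to $\ell_i$ exactly when $i>k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:yes}
If $\cA$ is stretchable, then $H_\cA$ is a point--line graph.
\end{lemma}

\begin{proof}
Take points $\pi(Q)$ and lines $\lambda_j\colon y=s_jx+c_j$ as in Lemma~\ref{lem:stretch}(b). For a small $\mu>0$, give $u_j,v_j,v_j',u_j'$ the slopes $s_j,\,s_j+\mu,\,s_j+2\mu,\,s_j+3\mu$. Let $u_j$ and $u_j'$ have intercept $c_j$. Choose the other intercepts so that $v_j$ passes below $\pi(Q)$ and $v_j'$ passes above it. If $\mu$ is small enough, then conditions 1 and 2 hold, and the slopes of $\ell_1,\dots,\ell_{4m}$ are strictly increasing.

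On a vertical line far to the right, the lines appear from bottom to top in the order $\ell_1,\dots,\ell_{4m}$. Far to the left they appear in the opposite order. Place $r_k$ between $\ell_k$ and $\ell_{k+1}$ on the right, and place $r_k'$ between them on the left. Then condition 3 holds.
\end{proof}

\subsection{From circles to lines.}

\begin{lemma}[Straightening]\label{lem:straighten}
If $H_\cA$ has a $10^{-3}$-focused representation on $S_\rho$ for some $\rho>0$, then $\cA$ is stretchable.
\end{lemma}

\begin{proof}
Let $\eps=10^{-3}$, and call a vector flat if it is $\eps$-flat.

For $i\le k<i'$, the tuple $(r_k,r_k';\ell_i,\ell_{i'})$ is a square. By Lemma~\ref{lem:estimates}(c), every difference $\ell_{i'}-\ell_i$ is flat. Moreover, both $x(\ell_{k+1}-\ell_k)$ and $x(\ell_{4m}-\ell_1)$ have the sign of $x(r_k'-r_k)$. So the sequence $x(\ell_1),\dots,x(\ell_{4m})$ is strictly monotone. Define the \emph{slack} of pseudoline $j$ as
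\[
\eta_j=|x(u_j'-u_j)|,\qquad 0<\eta_j\le2\eps .
\]
Choose an index $j_0$ of minimum slack, and set
\[
w=v_{j_0},\qquad \omega_j=|x(v_j-w)|,\qquad \delta=\max_{q,q'\in Q}\|q'-q\|\le2\eps .
\]
The first claim shows that the slack gives a margin of separation. The second bounds the extent of $Q$ in terms of the slack.

\begin{claim}\label{cl:margin}
Let $c_j=\frac12(u_j+u_j')$, and let $d=q'-q$ with $q\in Q_j^-$ and $q'\in Q_j^+$. Then $d\neq0$ and $\ip d{c_j}\ge\frac14\eta_j\|d\|$.
\end{claim}

\begin{proof}
By \eqref{eq:diff} and condition 1 of Definition~\ref{def:H}, both $\ip d{u_j}$ and $\ip d{u_j'}$ are positive. So $d\ne0$, and their mean $\ip d{c_j}$ is positive. If $\|d\|=|y(d)|$, then Lemma~\ref{lem:estimates}(a) gives $|\ip d{c_j}|\ge\frac12\|d\|$, which suffices. Otherwise $\|d\|=|x(d)|$. The mean of two positive numbers is at least half the absolute value of their difference, so Lemma~\ref{lem:estimates}(b) gives
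\[
\ip d{c_j}\ge\tfrac12|\ip d{u_j'-u_j}|\ge\tfrac14\eta_j\|d\|.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:extent}
For every $j$, we have $\delta(\omega_j+\eta_j)\le62\,\eps\,\eta_j$.
\end{claim}

\begin{proof}
The vector $e=v_j-v_j'$ is flat, and monotonicity gives $\|e\|=|x(e)|\le\eta_j$. Every $q\in Q$ is adjacent to $v_j$ and not to $v_j'$. By \eqref{eq:diff} and Lemma~\ref{lem:estimates}(a),
\[
0\le f(q,v_j)\le f(q,v_j)-f(q,v_j')=\ip eq\le|y(e)|+4\eps\|e\|\le15\eps\eta_j .
\]
Choose $q,q'\in Q$ such that $d=q'-q$ has $\|d\|=\delta$. Applying the last display to $q$ and $q'$, for both indices $j$ and $j_0$, we obtain
\[
|\ip d{v_j}|\le15\eps\eta_j\qquad\text{and}\qquad|\ip dw|\le15\eps\eta_{j_0}\le15\eps\eta_j .
\]
If $\delta=|x(d)|$, then Lemma~\ref{lem:estimates}(b) gives $\frac12\delta\omega_j\le|\ip d{v_j-w}|\le30\eps\eta_j$. If $\delta=|y(d)|$, then Lemma~\ref{lem:estimates}(a) gives $\frac12\delta\le|\ip dw|\le15\eps\eta_j$, and we use $\omega_j\le1$. In both cases $\delta\omega_j\le60\eps\eta_j$. Adding $\delta\eta_j\le2\eps\eta_j$ proves the claim.
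\end{proof}

We now verify condition (c) of Lemma~\ref{lem:stretch} for the map
\[
\pi(q)=\bigl(x(q),\,\ip qw\bigr).
\]
Fix any $q_0\in Q$, and let $D=y(w)t(q_0)-t(w)y(q_0)$. Since $y(w)>0$ and $y(q_0)\le-\frac12+\eps$, we have $D\ge(\frac12-\eps)\,t(w)>0$. Thus $(1,0,0)$, $w$ and $q_0$ form a basis of $\R^3$, and for each $j$ we can write
\[
c_j=\alpha_j\,(1,0,0)+\beta_j\,w+\gamma_j\,q_0 .
\]
The first two terms correspond to a linear function of $\pi$. We show that the third can be dropped. Comparing $y$- and $t$-coordinates gives
\[
\gamma_jD=y(w)\,t(c_j)-t(w)\,y(c_j)=y(w)\,t(c_j-w)-t(w)\,y(c_j-w).
\]
The vector $c_j-w$ is the mean of the flat vectors $u_j-w$ and $u_j'-w$. By monotonicity, their $x$-coordinates have absolute value at most $\omega_j+\eta_j$. Using $|y(w)|\le t(w)$, we get
\begin{equation}\label{eq:gamma}
|\gamma_j|\le\frac{11\eps\,(\omega_j+\eta_j)}{\frac12-\eps}\le23\eps\,(\omega_j+\eta_j).
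\end{equation}
Let $q\in Q_j^-$, $q'\in Q_j^+$ and $d=q'-q$. By \eqref{eq:diff} and \eqref{eq:chord},
\begin{equation}\label{eq:curv}
|\ip d{q_0}|=\bigl|\bigl\langle d,\;q_0-\tfrac{q+q'}2\bigr\rangle\bigr|\le2\|d\|\cdot2\delta .
\end{equation}
Combining \eqref{eq:gamma} and \eqref{eq:curv} with Claims~\ref{cl:margin} and~\ref{cl:extent}, we conclude that
\[
\alpha_j\,x(d)+\beta_j\ip dw=\ip d{c_j}-\gamma_j\ip d{q_0}\ge\bigl(\tfrac14-23\cdot4\cdot62\,\eps^2\bigr)\,\eta_j\|d\|>0 .
\]
So the linear function $(X,Y)\mapsto\alpha_jX+\beta_jY$ is strictly larger at every point of $\pi(Q_j^+)$ than at every point of $\pi(Q_j^-)$. Both sets are finite and nonempty, so one of its level lines strictly separates them. By Lemma~\ref{lem:stretch}, the arrangement $\cA$ is stretchable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $N$ be the constant of Lemma~\ref{lem:focus}, and let $G=J_N(H_\cA)$. This graph is co-bipartite, has $O(m^2)$ vertices, and can be constructed in polynomial time. If $\cA$ is stretchable, then $G$ is a point--line graph by Lemmas~\ref{lem:yes} and~\ref{lem:join}, and Lemma~\ref{lem:represent} gives (i). If $G$ has a hyperbolic representation with any threshold, then $H_\cA$ has a $10^{-3}$-focused representation by Lemma~\ref{lem:focus}. In that case $\cA$ is stretchable by Lemma~\ref{lem:straighten}, which proves (ii).
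\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
Hardness, with a free or a prescribed threshold, follows from Theorems~\ref{thm:reduction} and~\ref{thm:mnev}. For membership in $\ER$, note that $R\mapsto\rho$ is a bijection of $(0,\infty)$. So a graph is a strongly hyperbolic unit disk graph if and only if there are $\rho>0$ and points $o,p_v\in S_\rho$ such that $\sigma(o,p_v)\le1$ for every vertex $v$, and such that for distinct $v,v'$ we have $\sigma(p_v,p_{v'})\le1$ exactly when $vv'$ is an edge. The condition $p\in S_\rho$ reads $\ip pp=-\rho^2$ and $t(p)>0$. This is a system of $O(n^2)$ polynomial constraints of degree at most two.
\end{proof}

\subsection{Hyperbolic random graphs.}\label{sec:random}

The hyperbolic random graph model with parameters $\alpha>0$ and $C\in\R$ sets $R=2\ln n+C$. It places $n$ vertices independently in a disk of radius $R$, with uniform angle and with radial density proportional to $\sinh(\alpha r)$. Two vertices are joined if their distance is at most $R$~\cite{KPKVB10,GPP12}.

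In the version with temperature $T>0$, vertices at distance $d$ are joined independently with probability $\varphi(d)=1/(1+e^{(d-R)/(2T)})$. Given $R$, $T$ and positions in the disk of radius $R$, the \emph{likelihood} of a graph with edge set $E$ is
\[
\prod_{vv'\in E}\varphi(\dist(v,v'))\prod_{vv'\notin E}\bigl(1-\varphi(\dist(v,v'))\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $G$ be the graph of Theorem~\ref{thm:reduction}, and let $n_0\ge2$ be its number of vertices.

(i) Add to $G$ a disjoint union of $M=n_0^2$ cliques, each of size $k=\lceil2e^{-C/2}\rceil$. For fixed $C$, the new graph has $n=n_0+kM$ vertices and $O(n)$ edges. It contains $G$ as an induced subgraph, so it has probability zero if $\cA$ is not stretchable.

Suppose that $\cA$ is stretchable. We have $\cosh(R/2)>\frac12ne^{C/2}\ge M\ge4$. Use polar coordinates in which the poles have radius $R/2$ and angles $0$ and $\pi$. Put the $i$th clique at radius $R$ and angle $\frac\pi4+\frac{i\pi}{2M}$, for $1\le i\le M$. Two cliques have angular distance $\Delta\in[\frac\pi{2M},\frac\pi2]$, so $\sin(\Delta/2)\ge\Delta/\pi\ge\frac1{2M}$. Their distance $d$ therefore satisfies
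\[
\sinh(d/2)=\sinh R\,\sin(\Delta/2)\ge\frac{\sinh(R/2)\cosh(R/2)}{M}>\sinh(R/2).
\]
By the hyperbolic law of cosines, the distance $d'$ between a clique and a pole satisfies
\[
\cosh d'\ge\bigl(1-\tfrac1{\sqrt2}\bigr)\cosh R\,\cosh(R/2)>\cosh R .
\]
Placing $G$ close to the poles by Lemma~\ref{lem:represent} thus gives a strict representation of the whole graph inside the disk. All sufficiently small perturbations represent the same graph, so this graph has positive probability.

(ii) Replace each vertex of $G$ by a clique of $k=n_0^{\lceil2/\gamma\rceil}$ twins. The new graph has $n=kn_0$ vertices, and $k^2\ge n^{2-\gamma}$. If $\cA$ is stretchable, take a strict strongly hyperbolic representation of $G$ and place twins at the same point. The likelihood tends to $1$ as $T\to0$, so $L^*=1$.

If $\cA$ is not stretchable, fix any positions and any $R$ and $T$. Call a pair of vertices \emph{wrong} if it is an edge at distance greater than $R$ or a non-edge at distance at most $R$. Each of the $k^{n_0}$ ways to choose one vertex from every clique of twins induces a copy of $G$, and hence contains a wrong pair. A fixed pair occurs in at most $k^{n_0-2}$ of these choices, so there are at least $k^2$ wrong pairs. Each contributes a factor of at most $\frac12$ to the likelihood. Therefore $L^*\le2^{-k^2}\le2^{-n^{2-\gamma}}$.
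\end{proof}

\section{Hardness of recognition in the Euclidean plane}

Theorem~\ref{thm:reduction}(ii) holds for every threshold, including very small ones. It therefore transfers to the Euclidean plane through the following result.

\begin{theorem}[Theorem 1 of~\cite{BFKS23}]\label{thm:inclusion}
Every graph with a Euclidean representation has a hyperbolic representation with some threshold.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:euclidean}]
Co-bipartiteness can be tested in polynomial time, and the existence of a Euclidean representation is expressed by a system of quadratic inequalities. So the problem is in $\ER$. The graph $G$ of Theorem~\ref{thm:reduction} is co-bipartite, and it has a Euclidean representation if $\cA$ is stretchable. Conversely, if it has a Euclidean representation, then it has a hyperbolic one by Theorem~\ref{thm:inclusion}, and so $\cA$ is stretchable. Hardness follows from Theorem~\ref{thm:mnev}.
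\end{proof}

\section{Conclusion}

We have shown that recognizing unit disk graphs stays $\ER$-complete in the strongly hyperbolic case and in the co-bipartite case. More generally, our reduction proves hardness for every graph class that contains the point--line graphs and is contained in the hyperbolic unit disk graphs. We close with three questions.
\begin{itemize}
\item Theorem~\ref{thm:random}(ii) lets the temperature tend to zero. What is the complexity of maximum likelihood embedding at a fixed positive temperature?
\item Our graphs contain large cliques. Can strongly hyperbolic unit disk graphs of bounded clique number be recognized in polynomial time?
\item Do Theorems~\ref{thm:hyperbolic} and~\ref{thm:euclidean} hold for unit ball graphs in every fixed dimension? Both the focusing and the straightening step use a linear order on directions, which is special to the plane.
\end{itemize}

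\appendix
\section{Proof of Lemma~\ref{lem:stretch}}

Recall that $m$ lines divide the plane into at most $1+\binom{m+1}2=|Q|$ cells, and that equality is possible only if no two of them are parallel.

Clearly (b) implies (c). Assume (c), and orient the $j$th separating line so that $\pi(Q_j^+)$ is on its positive side. Then every $q\in Q$ is the sign vector of the cell containing $\pi(q)$. By the bound above there are no other cells, so (a) holds.

Finally, assume (a). Take oriented lines $\lambda_1,\dots,\lambda_m$ whose cells have the sign vectors $Q$, and choose $\pi(q)$ in the cell of $q$. No two of the lines are parallel. The set $Q$ contains the all-plus and the all-minus vector. Rotate the plane so that the point of the former lies vertically above the point of the latter. Every line separates these two points, so it is non-vertical and its positive side is its upper side.

It remains to order the slopes. Let $i<j<k$, and restrict the vectors of $Q$ to these three coordinates. The cells at the far left and far right of the pseudoline arrangement show that every pattern occurs, except possibly $(+,-,+)$ and $(-,+,-)$. Now regard $\lambda_i,\lambda_j,\lambda_k$ as affine functions. The one with the middle slope is a convex combination of the other two plus a constant. If the constant is nonnegative, then no point lies above this line and below both others. If it is negative, then no point lies below this line and above both others. Thus some pattern in which the line of middle slope disagrees with both others is missing, and so this line is $\lambda_j$. As this holds for all $i<j<k$, the slopes are strictly monotone. After a reflection in the $y$-axis if necessary, they are increasing, and (b) holds. \qed

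\end{document}
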